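\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\La}{\mathcal L_\alpha}
\newcommand{\Sa}{S_\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{To}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defini}[prop]{Definition}
\numberwithin{equation}{section}

\title[The 1-D quadratic fractional heat equation]
{A short proof of sharp well-posedness for the one-dimensional quadratic (fractional) heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molinet and Tayachi showed that, for $1/2<\alpha\le1$, the equation
$u_t+D_x^{2\alpha}u=\mp u^2$ on $\R$ or $\T$ is locally well-posed in $B^{s,q}_2$,
$1\le q<\infty$, exactly when $s>-\alpha$, or $s=-\alpha$ and $q\le2$.
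We give an elementary proof. The positive part is one contraction in $L^2_tH^\sigma_x$.
The negative part follows by adding the solutions with data $\phi$ and $-\phi$, and it shows that
some arbitrarily small data have no solution at all.
The same arguments recover the results of these authors for $0<\alpha\le1/2$.
\end{abstract}

\maketitle

{\it Keywords:} Fractional heat equation, Quadratic nonlinearity, Besov spaces, Well-posedness, Non-existence.

\smallskip
{\it 2020 AMS Classification:} 35K15, 35K58, 35R11, 35R25.

\section{Introduction and main results}

We study the initial value problem
\begin{equation}\label{NLH}
u_t+D_x^{2\alpha}u=\mp u^2,\qquad u(0,\cdot)=u_0,
\end{equation}
for a real unknown on $(0,T)\times K$, where $K=\R$ or $K=\T=\R/2\pi\Z$. Here $0<\alpha\le1$ and
$D_x^{2\alpha}$ has symbol $|\xi|^{2\alpha}$. The change $u\mapsto-u$ exchanges the two signs, so we
take the sign $+$ throughout. With $\Sa(t)=e^{-tD_x^{2\alpha}}$, the integral form of \eqref{NLH} is
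\begin{equation}\label{int}
u(t)=\Sa(t)u_0+\La(u^2)(t),\qquad \La f(t):=\int_0^t\Sa(t-\tau)f(\tau)\,d\tau .
\end{equation}

Semilinear heat equations with rough data have a long history, for which we refer to
\cite{BC,Gi,R,W} and, in the fractional case, to \cite{MYZ}. In dimension one the quadratic equation
stops being well-posed before the scaling index $1/2-2\alpha$ is reached. For $\alpha=1$, the flow-map
is not $C^2$ below $H^{-1}$ \cite{MRY}, and is not even continuous there \cite{IO}.
Molinet and Tayachi \cite{MT} reached the end-point $H^{-1}$, and found the exact range of
well-posedness in the scale $B^{s,q}_2$ for all $1/2<\alpha\le1$. They construct solutions in a sum of
two frequency-localized space-time spaces, following \cite{Ta,MV}, by means of a paraproduct
decomposition and a rescaling. For ill-posedness they expand the flow-map in a power series and show,
as in \cite{BT}, that the quadratic term dominates the remainder.

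Our purpose is to prove their theorem without these tools. For the positive part we solve \eqref{int}
in $L^2(0,T;H^\sigma)$, which at the end-point is just $L^2((0,T)\times K)$. The only product
estimate needed is the Cauchy--Schwarz inequality, and continuity in time is read off from the
equation afterwards. Contractions in space-time Lebesgue spaces go back to \cite{FJR}; see also
\cite{Gi,MYZ}. The closest precedent we know is a remark of Chevyrev, Oh and Wang
\cite[Remark 1.5(iii)]{COW}, who proceed in the same order, in $L^3_tL^\infty_x$, for the cubic heat
equation in $B^{-2/3,3}_\infty(\T^d)$.

For the negative part we observe that any two solutions $u^\pm$ with data $\pm\phi$ satisfy
\begin{equation}\label{idea}
u^++u^-\ \ge\ \La\big((\Sa(\cdot)\phi)^2\big).
\end{equation}
There is thus no remainder to estimate, and no smallness, uniqueness or existence theory is needed.
For nonnegative data, bounding a solution from below by the second Picard iterate is a classical
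route to non-existence (see \cite{W,LRS}), and positivity of the free solution on part of space-time
is used for sign-changing data in the lifespan estimates of \cite{Tor}. We have not found the
two-solution inequality \eqref{idea} in the literature. We apply it to the lacunary data of
\cite{IO,MT}, and the lower bound for its right-hand side is the high-to-low frequency interaction
exploited in \cite{BT,IO,MT}.

We understand \eqref{int} in a weak sense. A \emph{solution on $[0,T]$} is a family of distributions
$u(t)$, given for a.e.\ $t$ by locally integrable real functions that are jointly measurable in
$(t,x)$, such that
\begin{equation}\label{weak}
\jb{u(t),g}=\jb{\Sa(t)u_0,g}+\int_0^t\!\!\int_K u^2(\tau)\,\Sa(t-\tau)g\,dx\,d\tau
\end{equation}
for all $t\in[0,T]$ and $g\in\mathcal D(K)$, the integral being absolutely convergent.
The notion of well-posedness is that of \cite{MT}.

\begin{defini}
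Problem \eqref{NLH} is \emph{locally well-posed} in a normed space $B$ if every $u_0\in B$ admits a
time $T>0$, a ball of $B$ centered at $u_0$ and a space $E\hookrightarrow C([0,T];B)$ with the following
properties: each $v_0$ in the ball has exactly one solution $v\in E$, and $v_0\mapsto v(t)\in B$ is
continuous on the ball for each $t\in[0,T]$.
\end{defini}

\begin{To}[Molinet--Tayachi]\label{main}
Let $K=\R$ or $\T$, $1/2<\alpha\le1$, $s\in\R$ and $1\le q<\infty$. Then \eqref{NLH} is locally
well-posed in $B^{s,q}_2(K)$ if and only if
\begin{equation}\label{cond}
s>-\alpha,\qquad\text{or}\qquad s=-\alpha\ \text{ and }\ q\le2 .
\end{equation}
\end{To}

\begin{rem}\label{precise}
The proof gives the following more precise statements.

(a) If \eqref{cond} holds, the solution map is Lipschitz and real analytic with values in
$C([0,T];B^{s,q}_2)$, the solution is unique in $L^2((0,T)\times K)$, and one may take
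$T\sim(1+\|u_0\|_{H^{-\alpha}})^{-4\alpha/(2\alpha-1)}$.

(b) If \eqref{cond} fails, there are arbitrarily small data in $B^{s,q}_2$ with no solution on any
interval $[0,T]$, $T>0$.

(c) If \eqref{cond} fails, then for every $t\in(0,1]$ the map $u_0\mapsto u(t)$ is discontinuous at the
origin from $B^{s,q}_2$ to $\mathcal D'(K)$, already along smooth data whose solutions exist on $[0,1]$.

Statement (c), the analyticity and the time of existence are in \cite{MT}; statement (b) is not.
\end{rem}

Section~\ref{s2} introduces the spaces and Section~\ref{s3} contains the linear estimates. The two
halves of Theorem~\ref{main} are proved in Sections~\ref{s4} and~\ref{s5}, for the line and the torus
at once. Section~\ref{s6}, on which Theorem~\ref{main} does not depend, completes
Remark~\ref{precise}(a) and treats $0<\alpha\le1/2$. Constants implied by $\lesssim$ and $\sim$ depend
only on the exponents and on the fixed test function of Section~\ref{s5}.

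\section{Resolution space}\label{s2}

The frequency $\xi$ ranges over $\R$ with Lebesgue measure if $K=\R$, and over $\Z$ with counting
measure if $K=\T$. We set $\hat f(\xi)=\frac1{2\pi}\int_Kf(x)e^{-ix\xi}dx$, so that
$\widehat{fg}=\hat f*\hat g$. Let $\jb\xi=1+|\xi|$ and $A_j=\{2^j\le\jb\xi<2^{j+1}\}$, a set of measure
at most $2^{j+1}$. We use the norms
\[
\|f\|_{H^s}=\|\jb\xi^s\hat f\|_{L^2},\qquad
\|f\|_{B^{s,q}_2}=\Big(\sum_{j\ge0}2^{jsq}\|\hat f\|_{L^2(A_j)}^q\Big)^{1/q},
\]
which are equivalent to the usual ones by Plancherel's theorem. Directly from the definitions,
$B^{s,2}_2=H^s$ and
\begin{equation}\label{emb}
B^{s,q}_2\hookrightarrow H^r\qquad\text{if $r<s$, or if $r=s$ and $q\le2$.}
\end{equation}
For $0<T\le1$, and an exponent $\sigma\ge0$ chosen in Lemma~\ref{prod}, the resolution space is
\[
X_T=L^2(0,T;H^\sigma).
\]

\section{Linear estimates}\label{s3}

\begin{lem}\label{lin}
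Let $0<\alpha\le1$ and $B=B^{s,q}_2\hookrightarrow H^{\sigma-\alpha}$, with $q<\infty$. Then,
uniformly in $T\le1$,
\begin{align*}
\|\Sa(\cdot)\phi\|_{X_T}+\|\Sa(\cdot)\phi\|_{C([0,T];B)}&\lesssim\|\phi\|_B,\\
\|\La f\|_{X_T}+\|\La f\|_{C([0,T];B)}&\lesssim\|f\|_{L^1(0,T;B)} .
\end{align*}
\end{lem}

\begin{proof}
Since $q<\infty$, dominated convergence shows that $\Sa$ is a strongly continuous contraction
semi-group on $B$. This gives both statements in $C([0,T];B)$. Next,
\begin{equation}\label{time}
\int_0^Te^{-2t|\xi|^{2\alpha}}dt\le\min(T,|\xi|^{-2\alpha})\le4\jb\xi^{-2\alpha}.
\end{equation}
Multiplying by $\jb\xi^{2\sigma}|\hat\phi(\xi)|^2$ and integrating, we get
$\|\Sa(\cdot)\phi\|_{X_T}\le2\|\phi\|_{H^{\sigma-\alpha}}\lesssim\|\phi\|_B$. The bound for $\La f$ in
$X_T$ follows from this by Minkowski's inequality, because
$\La f(t)=\int_0^T\mathbf 1_{t>\tau}\,\Sa(t-\tau)f(\tau)\,d\tau$.
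\end{proof}

\section{Well-posedness for $1/2<\alpha\le1$}\label{s4}

The next two statements prove that \eqref{cond} is sufficient.

\begin{lem}\label{prod}
Let $1/2<\alpha\le1$, assume \eqref{cond} and put $B=B^{s,q}_2$. There is $\sigma\ge0$ such that
\begin{equation}\label{H}
B\hookrightarrow H^{\sigma-\alpha}\qquad\text{and}\qquad
\|fg\|_B\lesssim\|f\|_{H^\sigma}\|g\|_{H^\sigma}.
\end{equation}
\end{lem}

\begin{proof}
Take $\sigma=0$ if $s=-\alpha$, and $\max(0,s+\frac12)<\sigma<s+\alpha$ if $s>-\alpha$. In both cases
\eqref{emb} gives the embedding, and $\sigma>s+\frac12$. Since $\jb\xi\le\jb\eta\jb{\xi-\eta}$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\jb\xi^\sigma|\widehat{fg}(\xi)|\le\|f\|_{H^\sigma}\|g\|_{H^\sigma}.
\end{equation}
Hence $2^{js}\|\widehat{fg}\|_{L^2(A_j)}\lesssim2^{j(s+1/2-\sigma)}\|f\|_{H^\sigma}\|g\|_{H^\sigma}$,
which is summable in $j$.
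\end{proof}

\begin{prop}\label{wp}
Let $0<\alpha\le1$, and suppose that $B=B^{s,q}_2$, $q<\infty$, satisfies \eqref{H} for some
$\sigma\ge0$. Then \eqref{NLH} is locally well-posed in $B$, with $E=X_T\cap C([0,T];B)$. The solution
is unique in $X_T$ and is a Lipschitz function of the datum. For small data one may take $T=1$.
\end{prop}

\begin{proof}
If $u,v\in X_T$, then $uv\in L^1(0,T;B)$ by \eqref{H}. So Lemma~\ref{lin} gives $M$, independent of
$T\le1$, with
\begin{equation}\label{bil}
\|\La(uv)\|_{X_T}\le M\|u\|_{X_T}\|v\|_{X_T},
\end{equation}
and for $u\in X_T$ the equations \eqref{int} and \eqref{weak} are equivalent. Suppose that
\begin{equation}\label{small}
\|\Sa(\cdot)u_0\|_{X_T}<1/(8M).
\end{equation}
Then $u\mapsto\Sa(\cdot)u_0+\La(u^2)$ sends the closed ball of radius $1/(4M)$ in $X_T$ into itself and
is $\frac12$-Lipschitz there, so it has a fixed point $u$. If $v$ is the fixed point for another datum
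$v_0$ satisfying \eqref{small}, then
\[
\|u-v\|_{X_T}\le2\|\Sa(\cdot)(u_0-v_0)\|_{X_T}\lesssim\|u_0-v_0\|_B .
\]
By \eqref{int} and Lemma~\ref{lin}, $u$ and $v$ belong to $C([0,T];B)$, and
\[
\|u-v\|_{C([0,T];B)}\lesssim\|u_0-v_0\|_B+\|u+v\|_{X_T}\|u-v\|_{X_T}\lesssim\|u_0-v_0\|_B .
\]
For any $u_0\in B$ we have $\Sa(\cdot)u_0\in L^2(0,1;H^\sigma)$, so \eqref{small} holds when $T$ is small.
By Lemma~\ref{lin} it then holds on a ball of $B$ around $u_0$, and it holds with $T=1$ when
$\|u_0\|_B$ is small.

Finally, let $u,v\in X_T$ be any two solutions with the same datum. Cut $[0,T]$ into finitely many
intervals $J$ with $M\|\mathbf 1_J(u+v)\|_{X_T}\le\frac12$. If $u=v$ to the left of $J$, then
$u-v=\La(\mathbf 1_J(u+v)(u-v))$ on $J$, and \eqref{bil} forces $u=v$ on $J$. By induction, $u=v$.
\end{proof}

\section{Ill-posedness results for $1/2<\alpha\le1$}\label{s5}

For $0<\alpha\le1$ and $t>0$, the function $e^{-t|\xi|^{2\alpha}}$ is the characteristic function of a
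probability measure on $\R$, a symmetric stable law \cite[\S14]{Sa}. Thus $\Sa(t)g\ge0$ whenever
$g\ge0$, on $\R$ and, by periodization, on $\T$. The two lemmas below hold for all $0<\alpha\le1$.

\subsection{Comparison of two solutions}

\begin{lem}\label{comp}
Let $\phi\in H^r$ for some $r\in\R$, and let $u^\pm$ be solutions on $[0,T]$ with data $\pm\phi$. Then
for $0<t\le T$ and $0\le g\in\mathcal D(K)$,
\[
\jb{u^+(t)+u^-(t),g}\ \ge\ Q_t(\phi,g):=\int_0^t\!\!\int_K(\Sa(\tau)\phi)^2\,\Sa(t-\tau)g\,dx\,d\tau .
\]
\end{lem}

\begin{proof}
The integral in \eqref{weak} is nonnegative for every $g\ge0$, so $u^\pm\ge\pm\Sa(\cdot)\phi$ almost
everywhere. At each point one of the two right-hand sides equals $|\Sa(\cdot)\phi|$. Therefore
\[
(u^+)^2+(u^-)^2\ge(\Sa(\cdot)\phi)^2\quad\text{a.e.}
\]
Now add the identities \eqref{weak} for $u^+$ and $u^-$. The linear terms cancel, and the claim follows.
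\end{proof}

\subsection{The initial data}
Fix an even, nonnegative, nonzero $h\in\mathcal D(K)$ supported in $[-1,1]$, and let $g=h*h$. Then
$g\ge0$ and $\hat g=2\pi\hat h^2\ge0$. Moreover $\hat g\gtrsim1$ on $[-1,1]$, since
$\cos(x\xi)\ge\cos1$ when $|x|,|\xi|\le1$.

For $j\ge1$, the set of frequencies $I_j=[2^j,2^j+1)$ lies in $A_j$ and has measure $1$, whether
$K=\R$ or $\T$. Given a bounded sequence $a=(a_j)_{j\ge1}$ of nonnegative numbers, define a real even
distribution $\phi_a$ by
\[
\hat\phi_a(\xi)=\sum_{j\ge1}a_j2^{j\alpha}\,\mathbf 1_{I_j}(|\xi|).
\]
Then
\begin{equation}\label{norm}
\|\phi_a\|_{B^{s,q}_2}=\sqrt2\,\big\|(2^{j(s+\alpha)}a_j)_j\big\|_{\ell^q}.
\end{equation}

\begin{lem}\label{low}
For $0<t\le1$ we have $Q_t(\phi_a,g)\gtrsim t\sum_ja_j^2$.
\end{lem}

\begin{proof}
For each $\tau>0$ the Fourier transform of $\Sa(\tau)\phi_a$ is even and integrable, so Parseval's
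formula gives
\[
Q_t(\phi_a,g)=2\pi\int_0^t\!\!\iint
e^{-\tau(|\xi|^{2\alpha}+|\eta|^{2\alpha})-(t-\tau)|\xi-\eta|^{2\alpha}}
\hat\phi_a(\xi)\hat\phi_a(\eta)\hat g(\xi-\eta)\,d\xi\,d\eta\,d\tau .
\]
The integrand is nonnegative. Keep only the disjoint regions
$\{\xi,\eta\in I_j,\ 0<\tau<t2^{-2j\alpha}\}$. The $j$-th region has measure $t2^{-2j\alpha}$. On it the
exponential is at least $e^{-9}$, so the integrand is $\gtrsim a_j^22^{2j\alpha}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
Assume that $s<-\alpha$, or that $s=-\alpha$ and $q>2$. By the two lemmas, any solutions $u^\pm$ on
$[0,T]$, $T\le1$, with data $\pm\phi_a$ satisfy
\begin{equation}\label{key}
\jb{u^+(t)+u^-(t),g}\gtrsim t\sum_ja_j^2,\qquad 0<t\le T .
\end{equation}
Take $a_j=\varepsilon j^{-1/2}$ with $\varepsilon>0$. Then $\|\phi_a\|_{B^{s,q}_2}\lesssim\varepsilon$ by
\eqref{norm}, while the right-hand side of \eqref{key} is infinite. Hence one of the data $\pm\phi_a$ has
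no solution on any time interval. This proves Remark~\ref{precise}(b) and completes the proof of
Theorem~\ref{main}.\qed

\medskip
For Remark~\ref{precise}(c), take instead $a_j=\varepsilon N^{-1/2}$ for $N<j\le2N$, and $a_j=0$
otherwise. By \eqref{norm}, the smooth data $\pm\phi_a$ tend to $0$ in $B^{s,q}_2$ as $N\to\infty$, and
their $H^{-\alpha}$-norms are $\sim\varepsilon$. If $\varepsilon$ is fixed small enough,
Proposition~\ref{wp} with $B=H^{-\alpha}$ provides solutions $u_N^\pm$ on $[0,1]$. By \eqref{key},
$\jb{u_N^+(t)+u_N^-(t),g}\gtrsim\varepsilon^2t$ for all $N$ and all $t\in(0,1]$. So $u_N^+(t)$ and
$u_N^-(t)$ cannot both tend to $0$ in $\mathcal D'(K)$.\qed

\section{Further remarks}\label{s6}

\subsection{Uniqueness, analyticity and time of existence}
We finish the proof of Remark~\ref{precise}(a). Under \eqref{cond} we have
$B^{s,q}_2\hookrightarrow H^{-\alpha}$, so uniqueness in $L^2((0,T)\times K)$ is the case $B=H^{-\alpha}$,
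$\sigma=0$ of Proposition~\ref{wp}. At the fixed point $u$, the operator $v\mapsto2\La(uv)$ has norm at
most $\frac12$ on $X_T$. The implicit function theorem therefore shows that $u_0\mapsto u$ is analytic
into $X_T$, and hence into $C([0,T];B^{s,q}_2)$ by \eqref{int}.

For the time of existence, give $H^\sigma$ the equivalent norm $\|\jb{\delta\xi}^\sigma\hat f\|_{L^2}$,
where $0<\delta\le1$. Inequality \eqref{CS} remains true with the weight $\jb{\delta\xi}^\sigma$.
Together with the first bound in \eqref{time} and Minkowski's inequality, it gives \eqref{bil} with
\[
M=\Big(\int\min(T,|\xi|^{-2\alpha})\,d\xi\Big)^{1/2}\lesssim T^{\frac{2\alpha-1}{4\alpha}}
\]
for every $\delta$. On the other hand,
$\|\Sa(\cdot)u_0\|_{X_T}\le2\|\jb{\delta\xi}^\sigma\jb\xi^{-\alpha}\hat u_0\|_{L^2}$, and this bound tends
to $2\|u_0\|_{H^{-\alpha}}$ as $\delta\to0$. So \eqref{small} holds for small $\delta$ as soon as
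$16M\|u_0\|_{H^{-\alpha}}<1$, which gives the stated $T$.

\subsection{Well-posedness for $0<\alpha\le1/2$}
The following is \cite[Theorem 2]{MT}.

\begin{To}
If $0<\alpha\le1/2$, $s\ge1/2-2\alpha$ and $s>-\alpha$, then \eqref{NLH} is locally well-posed in
$H^s(\R)$.
\end{To}

\begin{proof}
The Sobolev product law \cite[Theorem 8.3.1]{Ho} states in particular that
$\|fg\|_{H^s(\R)}\lesssim\|f\|_{H^\sigma}\|g\|_{H^\sigma}$ if $\sigma>0$, $s<\sigma$ and
$s\le2\sigma-\frac12$. With $\sigma=s+\alpha$ this is \eqref{H} for $B=H^s$, so Proposition~\ref{wp}
applies.
\end{proof}

\subsection{Norm inflation for $\alpha=1/2$ and $s=-1/2$}
Lemma~\ref{comp} also shortens the proof of \cite[Theorem 3]{MT}. We use essentially the same data,
which come from \cite{IO}. As in \cite{Oh}, the Wiener algebra replaces modulation spaces.

\begin{To}
Let $\alpha=1/2$ and $K=\R$. There are times $T_N\to0$ and solutions $u_N\in C([0,T_N];L^2)$ such that
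$\|u_N(0)\|_{H^{-1/2}}\to0$ and $\|u_N(T_N)\|_{H^{-1/2}}\to\infty$.
\end{To}

\begin{proof}
Let $T_N=1/N$, $R=(\ln N)^{-1/8}$ and $\hat\phi(\xi)=R\,\mathbf 1_{[N,3N]}(|\xi|)$, so that
$\|\phi\|_{H^{-1/2}}\lesssim R\to0$. The norm $\|f\|_Y=\|\hat f\|_{L^1}+N^{1/2}\|\hat f\|_{L^2}$ defines
a Banach algebra $Y\subset L^2$, on which $\Sa$ is a strongly continuous contraction semi-group. Since
$T_N\|\phi\|_Y\lesssim R$, a contraction in $C([0,T_N];Y)$ gives solutions $u^\pm$ with data $\pm\phi$
when $N$ is large. By Lemma~\ref{comp},
\[
u^+(T_N)+u^-(T_N)\ \ge\ F:=\La\big((\Sa(\cdot)\phi)^2\big)(T_N)\ \ge\ 0 .
\]
For $|\xi|\le N$ we have $\hat F(\xi)\ge e^{-7}T_N(\hat\phi*\hat\phi)(\xi)\ge e^{-7}R^2$. Since the
Bessel potential $(1-\partial_x^2)^{-1/4}$ has a nonnegative kernel, it follows that
\[
\|u^+(T_N)+u^-(T_N)\|_{H^{-1/2}}\gtrsim\|F\|_{H^{-1/2}}\gtrsim R^2(\ln N)^{1/2}=(\ln N)^{1/4}.
\]
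Let $u_N$ be whichever of $u^\pm$ has the larger $H^{-1/2}$-norm at time $T_N$.
\end{proof}

\end{document}
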